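\documentclass[reprint,aps,pra,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm,mathtools,bbm,braket,pifont}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\cmark}{\ding{52}}
\newcommand{\xmark}{\ding{56}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Rmax}{\mathfrak{R}_{\mathcal{A}}^{\max}}
\newcommand{\IES}{I_{\mathcal{E|S}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Quantum realism: uniqueness and stability of its quantification}
\author{Claude}
\date{Autonomous unpublished manuscript}

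\begin{abstract}
Attempts to measure how definite a quantum observable is have produced a
growing list of inequivalent quantifiers. Orthey and Angelo proposed seven
axioms for this purpose and showed that the von Neumann entropy yields a
quantifier obeying all of them. Here we prove that the first three axioms
already exclude every other one. The first axiom equates changes in reality
with changes in a conditional information, and the known alternatives were
built to satisfy it only for a complete measurement by a blank environment.
If it is also required for incomplete measurements, or for environments
already correlated with the system, every coordinate-independent quantifier
equals the von Neumann one up to scale and offset. Nothing is assumed about the
form of the conditional information, and neither continuity nor concavity is
needed. The result is stable: if the axioms hold within $\delta$ on $18\ell$
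qubits, with $\ell\geqslant6$, the quantifier is within $K\delta$ of the von
Neumann form on $\ell$ qubits, where $K$ is a numerical constant. We also show
that uniqueness fails when only complete measurements by a blank environment
are considered, and we decide the open cases of the flagging axiom.
\end{abstract}

\maketitle

\section{Introduction}

A spin prepared along the $x$ axis and a spin that points up or down at random
give the same statistics for $\sigma_z$. Only in the second case can these
statistics be read, within quantum theory, as ignorance of a value that was
already there. What it takes for a quantity to have such a value has been
debated since the works of Einstein, Podolsky, and Rosen \cite{epr} and Bell
\cite{bell}. A modern answer, developed in quantum Darwinism \cite{zurek}, is
that properties become definite as records of them form in other systems.
Since records form gradually, definiteness should come in degrees.

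Bilobran and Angelo (BA) turned this idea into a number \cite{ba}. They call an
observable real when an unread measurement of it leaves the state unchanged,
and they define its \emph{irreality} as the von Neumann entropy produced by
that measurement. Irreality obeys a complementarity relation with information
under weak measurements \cite{dieguez}, which has been examined with photons
\cite{mancino}, and it has recently been applied to random access codes
\cite{qrac}. The same functional is known in the theory of coherence
\cite{herbut,baumgratz,chitambar}.

The choice of the von Neumann entropy calls for a justification. Orthey and
Angelo (OA) addressed it with seven axioms \cite{oa}. A functional obeying the
first five is a \emph{reality monotone}, and one obeying all seven is a
\emph{reality measure}. Their main result is that BA's irreality gives a
measure, while R\'enyi and Tsallis divergences give monotones. Orthey and
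Streltsov later added monotones based on the Bures and Hellinger distances
\cite{os}. These are existence results, and they suggest that the axioms leave
much freedom.

For entropies themselves, uniqueness theorems have a long history. The closest
to our purposes is due to Acz\'el, Forte, and Ng \cite{afn}; see
Ref.~\cite{ochs} for a quantum counterpart and Ref.~\cite{li} for a recent
variant. There are also characterizations of entropy differences
\cite{bfl,parzygnat}, of the relative entropy \cite{wilming,gour,longo}, and of
classical conditional entropies \cite{rubboli}. All of them place their
postulates on the entropic quantity. They do not apply directly to OA's
axioms, which mention no entropy and leave the information function
unspecified.

In this work we show that three of OA's axioms determine the quantifier. We
obtain this from a stronger statement, which allows errors in the axioms,
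uses them only up to a finite dimension, and bounds the distance to BA's
irreality with a constant that does not depend on the dimension. To our
knowledge, neither result was known. The text is arranged as follows.
Section~\ref{secAxioms} recalls the axioms and Sec.~\ref{secElements} the
information-theoretic tools. In Sec.~\ref{secMeasures} we prove uniqueness and
stability and then reexamine the known monotones. Section~\ref{secEnd}
concludes, and two appendices contain the supporting proofs.

One point about the first axiom should be made at the outset. OA state it for
an arbitrary time interval of the system-environment dynamics. The
constructions of Refs.~\cite{oa,os}, however, compare just two instants: before
the interaction, with the environment blank, and after a complete measurement.
Those constructions are not in question as far as these two instants go. Our
theorems concern what follows when the axiom is also applied to other stages of
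a measurement, and we will show that some such extension is indispensable for
uniqueness.

\section{Axioms for quantum realism}\label{secAxioms}

All Hilbert spaces are finite dimensional. The system is described on
$\mc{H_S}=\mc{H_A}\otimes\mc{H_B}$, where either factor may be composite and
$\mc{B}$ may be absent. Let $A=\sum_ia_iA_i$ be a nondegenerate observable on
$\mc{H_A}$ and set $P_i=A_i\otimes\id_\mc{B}$. The unread measurement and the
monitoring of strength $\epsilon\in[0,1]$ are
\begin{equation}
\Phi_A(\rho)=\sum_iP_i\rho P_i,\quad
\mc{M}_A^\epsilon(\rho)=(1-\epsilon)\rho+\epsilon\Phi_A(\rho).
\end{equation}
A \emph{quantifier} assigns a real number $\fR_A(\rho)$ to every such system,
observable, and state. We include in this notion that it is independent of
coordinates, that is,
\begin{equation}\label{cov}
\fR_{WAW^\dag}(W\rho W^\dag)=\fR_A(\rho)
\end{equation}
for unitaries $W$ on $\mc{H_A}$. This is our only addition to OA's
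requirements, and all the quantifiers of Refs.~\cite{ba,oa,os} satisfy it.

Each system is given an environment $\mc{E}$ of some dimension
$d_\mc{E}\geqslant d_\mc{S}$, with a pure blank state $e_0$. The
\emph{conditional information} $\IES(\upsilon)$ is an arbitrary real function
of the joint state $\upsilon$. Being a function of $\upsilon$ alone, it makes no
reference to $A$ or to the division of $\mc{S}$ into parts. The processes in
which the environment learns about $A$ without disturbing it are generated by
Hamiltonians $\sum_iP_i\otimes h_i$, so that
\begin{equation}\label{interaction}
U=\sum_iP_i\otimes T_i
\end{equation}
with unitary $T_i$. We call these \emph{$A$-interactions}. We write
$\upsilon'=U\upsilon U^\dag$ and denote by $\rho$ and $\rho'$ the states of
$\mc{S}$ before and after. Note that $\Phi_A(\rho')=\Phi_A(\rho)$. The three
axioms of Ref.~\cite{oa} that we need can now be stated.

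\begin{axiom}[Information flow]\label{A1}
Under an $A$-interaction, reality and conditional information change by equal
amounts:
\begin{equation}\label{flow}
\fR_A(\rho')-\fR_A(\rho)=\IES(\upsilon')-\IES(\upsilon).
\end{equation}
\end{axiom}

\begin{axiom}[Measurements]\label{A2}
One has $0\leqslant\fR_A(\rho)\leqslant\Rmax$, where $\Rmax$ depends only on
$d_\mc{A}$ and is attained exactly when $\Phi_A(\rho)=\rho$. For any other
state, a monitoring with $\epsilon>0$ raises $\fR_A$.
\end{axiom}

\begin{axiom}[Other parts]\label{A3}
{\rm(a)} If $\mc{X}$ is a subsystem of $\mc{B}$, then
$\fR_A(\Tr_\mc{X}\rho)\geqslant\fR_A(\rho)$. {\rm(b)} For any state $\Omega$ of
an additional system, $\fR_A(\rho\otimes\Omega)=\fR_A(\rho)$.
\end{axiom}

The remaining axioms are the bound $\fR_X+\fR_Y\leqslant2\Rmax$ (Axiom 4),
concavity in $\rho$ (Axiom 5), additivity over independent systems (Axiom 6),
and flagging (Axiom 7). The last one reads
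\begin{equation}\label{flag}
\fR_A\Big(\sum_ip_i\rho_i\otimes\ket{x_i}\!\bra{x_i}\Big)
=\sum_ip_i\fR_A(\rho_i)
\end{equation}
for orthonormal flags $\ket{x_i}$. We will not need Axiom~\ref{A1} for all
joint states and interactions. Either of the following two classes suffices.

\begin{definition}\label{regimes}
\emph{Regime I} consists of all $A$-interactions that start from
$\upsilon=\rho\otimes e_0$. \emph{Regime II} consists of all $A$-interactions,
starting from any $\upsilon$, that end with $\rho'=\Phi_A(\rho)$. Their
intersection is the \emph{endpoint regime}.
\end{definition}

In Regime I the environment is blank but the record may be partial. In Regime
II the record is complete but the environment may already be correlated with
the system. The endpoint regime is the one used in Refs.~\cite{oa,os}. Finally,
it is convenient to work with the \emph{reality deficit}
\begin{equation}\label{deficit}
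\Theta_A(\rho)\coloneqq\Rmax-\fR_A(\rho)
=\fR_A(\Phi_A(\rho))-\fR_A(\rho).
\end{equation}

\section{Elements of information theory}\label{secElements}

\subsection{Entropies and divergences}

Let $S(\rho)=-\Tr\rho\ln\rho$ and $D(\rho||\sigma)=\Tr\rho(\ln\rho-\ln\sigma)$.
BA's irreality is
\begin{equation}
\fI_A(\rho)=S(\Phi_A(\rho))-S(\rho)=D(\rho||\Phi_A(\rho)),
\end{equation}
and OA's von Neumann measure is $\ln d_\mc{A}-\fI_A(\rho)$. The other known
deficits are proportional, with factors depending only on the dimension, to a
divergence between $\rho$ and $\sigma=\Phi_A(\rho)$. In terms of
\begin{equation}
Q_\alpha=\Tr\rho^\alpha\sigma^{1-\alpha},\qquad
\widetilde Q_\alpha=\Tr\Big(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,
\sigma^{\frac{1-\alpha}{2\alpha}}\Big)^{\alpha},
\end{equation}
these are the Petz and sandwiched R\'enyi divergences
$\frac{1}{\alpha-1}\ln Q_\alpha$ and $\frac{1}{\alpha-1}\ln\widetilde Q_\alpha$,
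the Tsallis divergence $(Q_q-1)/(q-1)$, and the squared Hellinger and Bures
distances $2-2Q_{1/2}$ and $2-2\widetilde Q_{1/2}$. The two optimized R\'enyi
monotones of Ref.~\cite{oa} share the deficit
\begin{equation}\label{opt}
\Theta_A^{\alpha\uparrow}(\rho)=\frac{\alpha}{\alpha-1}
\ln\Tr\big[\Phi_A(\rho^\alpha)^{1/\alpha}\big].
\end{equation}
Indeed, both maximize $\Tr[\Phi_A(\rho^\alpha)\sigma^{1-\alpha}]$ for
$\alpha\in(0,1)$, one over all states and the other over states fixed by
$\Phi_A$. By H\"older's inequality the optimum is
$\sigma\propto\Phi_A(\rho^\alpha)^{1/\alpha}$, which is fixed by $\Phi_A$
(compare Ref.~\cite{rastegin}).

We will also use the Belavkin-Staszewski relative entropy \cite{bs},
\begin{equation}
\widehat D(\rho||\sigma)=\Tr\big[\rho\ln(\rho^{1/2}\sigma^{-1}\rho^{1/2})\big],
\end{equation}
with inverses and logarithms taken on supports. It is unitarily invariant,
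additive, jointly convex, nonincreasing under channels, and at least as large
as $D$ \cite{hp,hm}.

\subsection{Stability of the Shannon entropy}

Let $f$ be a function of finite probability distributions that depends only on
the unordered list of nonzero probabilities. We write $f(X)$ for its value on
the law of a random variable $X$, and $f(XY)$ for its value on a joint law.
The theorem of Ref.~\cite{afn} says that if $f$ is additive and subadditive, it
is a linear combination of the Shannon entropy $H$ and the Hartley entropy.
Strong subadditivity removes the second term. We need an approximate version
of this fact, in the sense of Hyers \cite{hyers} (see Ref.~\cite{gm} for
related stability problems), on bounded alphabets and with a constant that does
not grow with the alphabet. We prove it in Appendix~\ref{appB} without using
Ref.~\cite{afn}. An \emph{outcome} always means one of nonzero probability.

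\begin{lemma}\label{shannon}
Let $n=2^\ell$ with $\ell\geqslant6$. Let $f$ be defined and bounded on
distributions with at most $n^6$ outcomes, and let it vanish on deterministic
ones. Suppose that, for variables with at most $n^6$ joint outcomes,
\begin{align}
|f(XY)-f(X)-f(Y)|&\leqslant\delta\quad(X,Y\text{ independent}),\label{add}\\
f(XYZ)+f(Y)&\leqslant f(XY)+f(YZ)+\delta.\label{ssa}
\end{align}
Then there is a real $c$ such that $|f(p)-cH(p)|\leqslant K_0\delta$ for every
$p$ with at most $n$ outcomes, where $K_0$ is a numerical constant.
\end{lemma}

From now on $O(\delta)$ denotes a quantity bounded in modulus by a numerical
constant times $\delta$, and $x\approx y$ means $x-y=O(\delta)$. Every argument
below chains a fixed number of these relations, so the constants never depend
on dimensions, states, or the functions involved.

\section{Reality monotones and measures}\label{secMeasures}

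\subsection{Uniqueness of the von Neumann measure}

Our main results are the following two theorems.

\begin{theorem}[Uniqueness]\label{unique}
Suppose that a quantifier obeys Axioms~\ref{A2} and \ref{A3}, and that for some
function $\IES$ it obeys Axiom~\ref{A1} in Regime I or in Regime II. Then there
is a constant $c>0$, common to all systems and observables, such that
\begin{equation}\label{form}
\fR_A(\rho)=\Rmax-c\,\big[S(\Phi_A(\rho))-S(\rho)\big].
\end{equation}
Conversely, if $c>0$ and $\Rmax\geqslant c\ln d_\mc{A}$, this quantifier obeys
Axioms~\ref{A1}--\ref{A3} for all $A$-interactions and all joint states.
\end{theorem}

\begin{theorem}[Stability]\label{stable}
There is a numerical constant $K$ with the following property. Let
$\ell\geqslant6$ be an integer and $\delta\geqslant0$. Suppose that, on all
systems with $d_\mc{S}\leqslant2^{18\ell}$, a quantifier obeys Axiom~\ref{A2},
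obeys Axiom~\ref{A3} up to an error $\delta$, and obeys Axiom~\ref{A1} up to an
error $\delta$ in Regime I or in Regime II. Then there is a real $c$ such that
\begin{equation}\label{bound}
\big|\Theta_A(\rho)-c\,\fI_A(\rho)\big|\leqslant K\delta
\end{equation}
for all observables and states of systems with $d_\mc{S}\leqslant2^\ell$.
\end{theorem}

The constant $c$ fixes the unit and $\Rmax$ fixes the origin of the scale. If
the lowest reality in each dimension is set to zero, then
$\Rmax=c\ln d_\mc{A}$, and Eq.~\eqref{form} is $c$ times OA's measure.
Axioms 4--7 then hold automatically \cite{oa}, so the distinction between
monotones and measures disappears.

\begin{proof}[Proof of Theorem~\ref{stable}]
Put $n=2^\ell$ and $m=n^6$, so that the hypotheses hold up to dimension $m^3$.
The strategy is to extract from the quantifier a function $f$ to which
Lemma~\ref{shannon} applies.

The starting point is that Axiom~\ref{A1} makes the deficit a difference of
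potentials. By Lemma~\ref{potential} (Appendix~\ref{appA}), there is a function
$G$ of the states on $\mc{H_S}$, common to all observables and all divisions
of $\mc{S}$, such that
\begin{equation}\label{G}
\Theta_A(\rho)\approx G(\Phi_A(\rho))-G(\rho).
\end{equation}
We first replace $G$ by a function of the spectrum. In each dimension $k$, fix
a nondegenerate observable $A^{(k)}$ whose eigenbasis is the Fourier transform
of the computational basis. Let $\rho^\downarrow$ be the diagonal matrix of the
ordered eigenvalues of $\rho$, and define
\begin{equation}
N(\rho)\coloneqq\Theta_{A^{(k)}}(\rho^\downarrow).
\end{equation}
By Axiom~\ref{A2}, $N$ is bounded in each dimension and $N(\id/k)=0$. By
Eq.~\eqref{cov}, $N(\rho)=\Theta_{A'}(\rho)$ for an observable $A'$ of the whole
system with $\Phi_{A'}(\rho)=\id/k$. Equation~\eqref{G} then gives
$N(\rho)\approx G(\id/k)-G(\rho)$, and hence
\begin{equation}\label{N}
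\Theta_A(\rho)\approx N(\rho)-N(\Phi_A(\rho))
\end{equation}
for every $A$, whether or not $\mc{B}$ is present.

Next we use Axiom~\ref{A3}(b). With $A'$ as above,
\begin{equation}\label{N2}
N(\rho)\approx\Theta_{A'}(\rho\otimes\Omega)
\approx N(\rho\otimes\Omega)-N\big(\tfrac{\id}{k}\otimes\Omega\big).
\end{equation}
The last term equals $N(\Omega\otimes\id/k)$, because $N$ depends only on the
spectrum. Applying Eq.~\eqref{N2} to the pair $(\Omega,\id/k)$ shows that it is
$\approx N(\Omega)$. Therefore
\begin{equation}\label{Nadd}
N(\rho\otimes\Omega)\approx N(\rho)+N(\Omega).
\end{equation}

Now we use Axiom~\ref{A3}(a). Let $X,Y,Z$ have at most $m$ joint outcomes.
Encode each variable in the computational basis of an $m$-dimensional register,
which gives a diagonal state $\rho_{XYZ}$, and let $A=A^{(m)}$ act on the first
register. Then $\Phi_A(\rho_{XYZ})=(\id/m)\otimes\rho_{YZ}$, and
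Eqs.~\eqref{N} and \eqref{Nadd} give
$\Theta_A(\rho_{XYZ})\approx N(\rho_{XYZ})-N(\rho_{YZ})$. The same holds without
$Z$. Discarding $Z$ raises the deficit by at most $\delta$, so
\begin{equation}\label{Nssa}
N(\rho_{XY})+N(\rho_{YZ})\leqslant N(\rho_{XYZ})+N(\rho_Y)+O(\delta).
\end{equation}

It remains to remove the dependence on the ambient dimension. Let $\nu_k$ be
the value of $N$ on pure states of dimension $k$, and put
$F(\rho)=\nu_k-N(\rho)$. Equation~\eqref{Nadd} gives
$\nu_{kk'}\approx\nu_k+\nu_{k'}$. Thus $F$ vanishes on pure states, obeys
Eq.~\eqref{Nadd}, and obeys Eq.~\eqref{Nssa} with the inequality reversed. For
a distribution $p$ with at most $m$ outcomes, define $f(p)=F(\sigma_p)$, where
$\sigma_p$ is a state of dimension $m$ with nonzero spectrum $p$.

If $\rho$ has nonzero spectrum $p$ and dimension $k\leqslant m$ or
$k\in\{m^2,m^3\}$, then $F(\rho)\approx f(p)$. In the first case, $\rho$
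tensored with a pure state of dimension $m$ has the same spectrum as $\sigma_p$
tensored with a pure state of dimension $k$. In the second, $\rho$ itself has
the spectrum of $\sigma_p$ tensored with a pure state. It follows that $f$
satisfies Eqs.~\eqref{add} and \eqref{ssa} with error $O(\delta)$. It is also
bounded and vanishes on deterministic distributions. Lemma~\ref{shannon} now
gives $F(\rho)\approx cS(\rho)$ in dimensions up to $n$, and Eq.~\eqref{N}
becomes
\begin{equation*}
\Theta_A(\rho)\approx F(\Phi_A(\rho))-F(\rho)\approx c\,\fI_A(\rho).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Apply Theorem~\ref{stable} with $\delta=0$ for every $\ell$. The constant does
not depend on $\ell$, because $c\ln2=\Theta_{\sigma_z}(\ket{+}\!\bra{+})$, and it
is positive by Axiom~\ref{A2}. For the converse, Axioms~\ref{A2} and \ref{A3}
are verified in Ref.~\cite{oa}. Take
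$\IES(\upsilon)=c[\ln d_\mc{E}+S(\rho)-S(\upsilon)]$. An $A$-interaction
conserves $S(\upsilon)$ and $\Phi_A(\rho)$, so both sides of Eq.~\eqref{flow}
equal $c[S(\rho')-S(\rho)]$. This is the information-reality complementarity of
Ref.~\cite{dieguez}.
\end{proof}

The axioms also select the notion of information, which we had left arbitrary.

\begin{corollary}\label{info}
If Axioms~\ref{A1}--\ref{A3} hold for all $A$-interactions and all joint
states, then $\IES(\upsilon)-cS(\Tr_\mc{E}\upsilon)$ depends only on the
spectrum of $\upsilon$. Hence, under any joint unitary, $\IES$ changes by $c$
times the change of the von Neumann conditional information.
\end{corollary}

\begin{proof}
By Eqs.~\eqref{flow} and \eqref{form}, this difference is conserved by all
$A$-interactions. These include $\exp(it\ket{\phi}\!\bra{\phi}\otimes h)$ for
every unit vector $\phi\in\mc{H_S}$ and every Hermitian $h$ on $\mc{H_E}$. Such
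generators span all Hermitian operators on the joint space, so their
exponentials generate the full unitary group.
\end{proof}

For additive quantifiers there is a sharp alternative: the first axiom either
can be met exactly or fails by an amount proportional to the number of qubits.

\begin{corollary}\label{extensive}
Let a quantifier obey Axioms~\ref{A2}, \ref{A3}, and 6 without having the form
\eqref{form}. Choose any $\IES$ and either regime, and let $\delta(d)$ be the
supremum of the errors in Eq.~\eqref{flow} for $d_\mc{S}\leqslant d$. Then
$\liminf_{d\to\infty}\delta(d)/\ln d>0$.
\end{corollary}

\begin{proof}
Otherwise, $\delta(d)/\ln d\to0$ along some sequence. For each $d$ in it, apply
Theorem~\ref{stable} with $\ell=\lfloor(\log_2d)/18\rfloor$, and call the
constant $c_d$. Given $A$ and $\rho$, use Eq.~\eqref{bound} on
$r=\lfloor\ell/\log_2d_\mc{S}\rfloor$ copies. Both $\Theta$ and $\fI$ are
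additive, so
$|\Theta_A(\rho)-c_d\fI_A(\rho)|\leqslant K\delta(d)/r\to0$. The qubit state
$\ket{+}$ shows that $c_d$ converges, and Eq.~\eqref{form} follows.
\end{proof}

\begin{remark}
The linear dependence on $\delta$ in Eq.~\eqref{bound} is optimal. The deficit
$\fI_A+\delta\min\{1,\fI_A/\ln2\}$, with $\Rmax=\ln d_\mc{A}+\delta$, satisfies
the hypotheses of Theorem~\ref{stable}. Comparing states with $\fI_A=\ln2$ and
$\fI_A=2\ln2$ shows that it lies at least $\delta/3$ away from every multiple
of $\fI_A$.
\end{remark}

\begin{remark}
Both parts of Axiom~\ref{A3} are needed. The deficit $(1-1/d_\mc{S})\fI_A$
satisfies Axioms~\ref{A1}, \ref{A2}, and \ref{A3}(a). Now let
$S_2(\rho)=-\ln\Tr\rho^2$ and consider $S_2(\Phi_A(\rho))-S_2(\rho)$, an
entropy increment of the type reviewed in Ref.~\cite{vershynina}. It satisfies
Axiom~\ref{A3}(b), and Axiom~\ref{A1} with $\IES=S_2(\rho)-S_2(\upsilon)$.
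Axiom~\ref{A2} holds with $\Rmax=\ln d_\mc{A}$, because
$\rho\leqslant d_\mc{A}\Phi_A(\rho)$ and
\begin{equation*}
\Tr\mc{M}_A^\epsilon(\rho)^2=\Tr\Phi_A(\rho)^2
+(1-\epsilon)^2\Tr[\rho-\Phi_A(\rho)]^2.
\end{equation*}
Neither deficit is a constant multiple of $\fI_A$.
\end{remark}

\subsection{R\'enyi, Tsallis, and geometric monotones}

Theorem~\ref{unique} implies that the alternative monotones of
Refs.~\cite{oa,os} violate Axiom~\ref{A1} outside the endpoint regime. In fact,
a single monitored qubit shows this, however $\IES$ is chosen.

\begin{example}\label{qubit}
Suppose that Eq.~\eqref{flow} holds for the interactions \eqref{interaction}
that implement monitorings of a qubit by a blank environment. By
Remark~\ref{qubitremark} (Appendix~\ref{appA}), Eq.~\eqref{G} then holds exactly
for the qubit. Let $\psi$ be the pure state
$\sqrt{p_0}\ket{0}+\sqrt{p_1}\ket{1}$ with $0<p_0<1/2$. A measurement of
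$\sigma_y$ sends both $\psi$ and $\Phi_{\sigma_z}(\psi)$ to $\id/2$, so
\begin{equation}\label{loop}
\Theta_{\sigma_y}(\psi)=\Theta_{\sigma_z}(\psi)
+\Theta_{\sigma_y}(\Phi_{\sigma_z}(\psi)).
\end{equation}
Write $H_\alpha$ for the R\'enyi entropy of $(p_0,p_1)$. For the Petz deficit,
the three terms are $\ln2$, $H_{2-\alpha}$, and $\ln2-H_\alpha$. For the
sandwiched deficit and for Eq.~\eqref{opt}, the middle term is $H_{1/\alpha}$
instead. Since $H_\alpha$ strictly decreases with $\alpha$, Eq.~\eqref{loop}
forces $\alpha=1$. For the Tsallis deficit, Eq.~\eqref{loop} reads
\begin{equation}\label{tsallis}
\sum_ip_i^{2-q}-1=2^{q-1}\Big(1-\sum_ip_i^q\Big).
\end{equation}
As $p_0\to0$, the two sides are of orders $p_0$ and $p_0^q$ for $0<q<1$, and of
orders $p_0^{2-q}$ and $p_0$ for $1<q\leqslant2$. The identity therefore fails.
The Hellinger case is $q=1/2$. The Bures case is $q=1/2$ with the left-hand
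side replaced by $(\sum_ip_i^2)^{1/2}-1$, which is again of order $p_0$.
\end{example}

The flagging axiom, left open in Ref.~\cite{oa} for the R\'enyi and Tsallis
quantifiers, can be decided directly. Both $Q_\alpha$ and $\widetilde Q_\alpha$
are homogeneous of degree one in the pair $(\rho,\sigma)$ and add over
orthogonal blocks. Deficits that are affine in them, namely the Tsallis,
Hellinger, and Bures ones, therefore satisfy Eq.~\eqref{flag}. The logarithm
destroys this property, much as R\'enyi coherences fail strong monotonicity
\cite{vershynina}.

\begin{example}
Take $A=\sigma_z$ and the equally weighted flagged mixture of $\ket{+}$ and
$\ket{0}$. The mean R\'enyi deficit of the two members is $\frac12\ln2$. The
deficit of the flagged state is $\frac1s\ln\frac{1+2^s}{2}$, where
$s=\alpha-1$ for the Petz and sandwiched divergences, $s=-1$ for the limit
$\alpha\to0$ of the Petz divergence, and $s=(\alpha-1)/\alpha$ for
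Eq.~\eqref{opt}. Since $(1+2^s)/2>2^{s/2}$ for $s\neq0$, flagging fails in all
these cases.
\end{example}

\subsection{Reality measures in the endpoint regime}

None of the alternatives above satisfies both additivity and flagging. One
might therefore hope that Axioms 4--7 single out the von Neumann measure even
in the endpoint regime. They do not.

\begin{theorem}\label{family}
For $s\in[0,1]$, let $D^{(s)}=(1-s)D+s\widehat D$. The quantifiers
\begin{equation}
\fR_A^{(s)}(\rho)=\ln d_\mc{A}-D^{(s)}(\rho||\Phi_A(\rho))
\end{equation}
obey Axioms 2--7, and obey Axiom~\ref{A1} in the endpoint regime. No two of
their deficits are proportional.
\end{theorem}

\begin{proof}
For Axiom~\ref{A1} we follow OA's construction and set
$\IES(\upsilon)=D^{(s)}(\upsilon||\rho\otimes\id/d_\mc{E})$. Its initial value
is $\ln d_\mc{E}$. Every $A$-interaction commutes with
$\Phi_A(\rho)\otimes\id$, so unitary invariance and additivity give the final
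value $\ln d_\mc{E}+D^{(s)}(\rho||\Phi_A(\rho))$, as required.

The inequality $\rho\leqslant d_\mc{A}\Phi_A(\rho)$ yields
$\fI_A(\rho)\leqslant\widehat D(\rho||\Phi_A(\rho))\leqslant\ln d_\mc{A}$.
Joint convexity gives Axiom 5 and
$\Theta_A(\mc{M}_A^\epsilon(\rho))\leqslant(1-\epsilon)\Theta_A(\rho)$.
Together these facts prove Axioms~\ref{A2} and 4. Monotonicity under channels
and additivity give Axioms~\ref{A3} and 6. Axiom 7 holds because $D$ and
$\widehat D$ are homogeneous of degree one and add over orthogonal blocks.
Finally, the state $\psi$ of Example~\ref{qubit} has the deficit
$(1-s)H(p_0,p_1)+s\ln2$ for $\sigma_z$. This depends on $s$ when $p_0<1/2$,
whereas $\ket{+}$ has the deficit $\ln2$ for every $s$.
\end{proof}

Thus the endpoint regime admits a continuum of reality measures, while either
of the two enlargements in Definition~\ref{regimes} leaves only one.
Table~\ref{tab} collects these conclusions.

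\begin{table*}[t]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
 & von Neumann & $\fR_A^{(s)}$, $s>0$ & R\'enyi & Tsallis & Bures, Hellinger\\
\hline
Axiom 1 (Regime I or II) & \cmark & \xmark & \xmark & \xmark & \xmark\\
Axiom 6 (additivity)     & \cmark & \cmark & \cmark & \xmark & \xmark\\
Axiom 7 (flagging)       & \cmark & \cmark & \xmark & \cmark & \cmark\\
\hline
\end{tabular}
\caption{Status of the quantifiers with respect to the three axioms that
separate them. A cross in the first row means that no choice of $\IES$ works.
The R\'enyi column covers the Petz, sandwiched, and optimized versions. The
additivity entries for the previously known quantifiers are taken from
Refs.~\cite{oa,os}.}
\label{tab}
\end{table*}

\section{Concluding remarks}\label{secEnd}

We have shown that OA's axioms characterize BA's irreality. The information
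flow axiom forces the reality deficit to be a difference of potentials. The two
parts of Axiom~\ref{A3} then make the potential additive and strongly
subadditive, and this identifies it with the von Neumann entropy. The
conclusion survives errors in the axioms with no loss that grows with the
dimension (Theorem~\ref{stable}). It also answers, in Regimes I and II, OA's
question about norm-based quantifiers: nothing other than Eq.~\eqref{form} is
admissible, whatever distance or divergence one starts from. The R\'enyi,
Tsallis, and geometric quantities remain meaningful measures of the disturbance
caused by a complete measurement, but they cannot balance an information flow
throughout the process.

Some questions remain open. We have not optimized the constant $K$ or the
overhead of $18$ in Theorem~\ref{stable}, and we have not treated infinite
dimensions. Moreover, beyond a qubit, Regime I contains more than the
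monitorings $\mc{M}_A^\epsilon$. Example~\ref{qubit} shows that monitorings by
a blank environment already exclude the known alternatives, but we do not know
whether they suffice to exclude every alternative.

\appendix

\section{Subsidiary results}\label{appA}

\begin{lemma}\label{potential}
Fix $\mc{H_S}$. Suppose that Axiom~\ref{A2} holds and that Eq.~\eqref{flow}
holds within $\delta$ in Regime I or in Regime II. Then there is a function $G$
of the states on $\mc{H_S}$ such that
\begin{equation}\label{pot}
\big|\Theta_A(\rho)-G(\Phi_A(\rho))+G(\rho)\big|\leqslant4\delta
\end{equation}
for every state, every division of $\mc{S}$, and every $A$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $\ket{\Psi}$ and $\ket{\Psi'}$ be joint pure
states whose marginals satisfy $\Phi_A(\rho)=\Phi_A(\rho')$. The vectors
$P_i\ket{\Psi}$ and $P_i\ket{\Psi'}$ purify the same operator $P_i\rho P_i$, so
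they differ by a unitary $T_i$ on $\mc{H_E}$ \cite{nc}. Hence an
$A$-interaction maps $\Psi$ to $\Psi'$.

Since $d_\mc{E}\geqslant d_\mc{S}$, we can choose a purification $\Psi_\rho$ of
each $\rho$. Define $G(\rho)=\IES(\Psi_\rho)$ and abbreviate
$\bar\rho=\Phi_A(\rho)$. In Regime II, the $A$-interaction that maps
$\Psi_\rho$ to $\Psi_{\bar\rho}$ is admissible, and Eqs.~\eqref{flow} and
\eqref{deficit} give the claim.

In Regime I, choose a nondegenerate observable $C$ of the whole system whose
eigenbasis $\{\ket{c}\}$ is the product of the eigenbasis of $A$ with a basis
of $\mc{H_B}$. Let $\ket{\psi}=\sum_c\sqrt{\braket{c|\rho|c}}\ket{c}$, so that
$\Phi_C(\psi)=\Phi_C(\rho)=\Phi_C(\bar\rho)$. By the observation, both
$\Psi_\rho$ and $\Psi_{\bar\rho}$ are reached from $\psi\otimes e_0$ by
$C$-interactions. Subtracting the two instances of Eq.~\eqref{flow} gives
\begin{equation}\label{pot1}
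\big|\fR_C(\bar\rho)-\fR_C(\rho)-G(\bar\rho)+G(\rho)\big|\leqslant2\delta.
\end{equation}
Now act on $\rho\otimes e_0$ with an $A$-interaction whose vectors
$T_i\ket{e_0}$ are orthonormal. It takes $\rho$ to $\bar\rho$, and it is also a
$C$-interaction. The right-hand side of Eq.~\eqref{flow} is the same for $A$
and $C$, so
\begin{equation}\label{pot2}
\big|\Theta_A(\rho)-\fR_C(\bar\rho)+\fR_C(\rho)\big|\leqslant2\delta.
\end{equation}
Equations~\eqref{pot1} and \eqref{pot2} prove Eq.~\eqref{pot}.
\end{proof}

\begin{remark}\label{qubitremark}
For a single qubit we have $C=A$, and Eq.~\eqref{pot1} is already the claim.
The relative phase in $\ket{\psi}$ is free, and we may choose it so that
$\rho_{01}=(1-\epsilon)\psi_{01}$ with $\epsilon\in[0,1]$. The two interactions
used then implement the monitorings $\mc{M}_A^\epsilon$ and $\mc{M}_A^1$. (If
$\psi_{01}=0$, then $\rho=\bar\rho$ and there is nothing to prove.)
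\end{remark}

\section{Proof of Lemma~\ref{shannon}}\label{appB}

Let $u_k$ be the uniform distribution on $k$ points. For a real $c$, put
$e=f-cH$ and $e(X|Y)=e(XY)-e(Y)$. The chain rule
$e(XZ|Y)=e(X|Y)+e(Z|XY)$ holds exactly. We write $e(X|T{=}t)$ for the value of
$e$ on a conditional law. Steps 1 and 2 hold for every $c$, with constants
independent of $c$. Boundedness of $f$ is used only to know that certain
suprema are finite.

\emph{Step 1: conditional independence.} Suppose that $X$ and $Z$ are
independent given $Y$, and that the triple has at most $n^3$ outcomes. Then
\begin{equation}\label{markov}
e(X|YZ)\approx e(X|Y),\quad e(XZ|Y)\approx e(X|Y)+e(Z|Y).
\end{equation}
Both relations hold exactly for $H$, so it suffices to show that
$\iota(X{:}Z|Y)\coloneqq f(XY)+f(YZ)-f(XYZ)-f(Y)$ is $O(\delta)$. We use the
standard functional representation of a channel \cite{egk}. For each $y$, cut
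$[0,1)$ into intervals of lengths $P(x|y)$. The common refinement of these
partitions has at most $n^3$ intervals. Let $W$ select one of them with
probability equal to its length, independently of $(Y,Z)$. We can then realize
$X$ as a function of $(W,Y)$, and the four variables have at most $n^6$ joint
outcomes. Expanding the definitions gives
\begin{equation}
\iota(W{:}Z|Y)=\iota(X{:}Z|Y)+\iota(W{:}Z|XY).
\end{equation}
The left-hand side is at most $2\delta$ by Eq.~\eqref{add}, and each term on
the right is at least $-\delta$ by Eq.~\eqref{ssa}. Hence
$|\iota(X{:}Z|Y)|\leqslant3\delta$.

\emph{Step 2: conditioning on a bit.} If $T$ is a bit and $(X,T)$ has at most
$n^2$ outcomes, then
\begin{equation}\label{bit}
e(X|T)\approx\sum_{t=0,1}P(T{=}t)\,e(X|T{=}t).
\end{equation}
For a law $p$ with at most $n^2$ outcomes, let $\phi_p(w)$ be the value of
$e(X|T)$ when $P(T{=}1)=w$, with $X$ distributed as $p$ on $T=1$ and constant
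on $T=0$. Thus $\phi_p(1)=e(p)$.

Consider $Y\in\{0,1,2\}$ with $P(Y{=}j)=w_j$. Let $X$ be constant on $Y=0$,
have law $p$ on $Y=1$, and have law $p'$ on $Y=2$. For $j=1,2$, let $X_j$ equal
$X$ on $Y=j$ and be constant otherwise. Given $Y$, at most one of $X_1,X_2$ is
random, so they are conditionally independent. Moreover, the conditional law of
$X_j$ depends only on whether $Y=j$. Step 1 gives
\begin{equation}\label{split}
e(X|Y)=e(X_1X_2|Y)\approx\phi_p(w_1)+\phi_{p'}(w_2).
\end{equation}
When $p'=p$, Step 1 also gives $e(X|Y)\approx\phi_p(w_1+w_2)$. The bounded
function $g(w)=\phi_p(w)-w\,e(p)$ therefore satisfies
$g(w_1+w_2)\approx g(w_1)+g(w_2)$ and $g(1)=0$. In particular,
$2g(w)\approx g(2w)$ for $w\leqslant1/2$, and $g(w)\approx-g(1-w)$ for all $w$.
It follows that $\sup|g|\leqslant\frac12\sup|g|+O(\delta)$, that is,
$\phi_p(w)\approx w\,e(p)$. Equation~\eqref{split} with $w_0=0$ is now
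Eq.~\eqref{bit}.

\emph{Step 3: strings of fair bits.} From now on fix $c=f(u_n)/\ln n$, so that
$e(u_n)=0$. Let $Y$ have at most $n$ outcomes, and let $k(y)$ be a nonnegative
integer for each $y$. Write $\Lambda(k)=e(X|Y)$, where $X$ is, given $Y=y$, a
string of $k(y)$ independent fair bits. We claim that
\begin{equation}\label{strings}
\Lambda(k)\approx0\quad\text{whenever }k\leqslant\ell.
\end{equation}
For $k,k'\leqslant\ell$, concatenating conditionally independent strings and
using Step 1 gives $\Lambda(k+k')\approx\Lambda(k)+\Lambda(k')$. If $1_E$ is
the indicator of a set $E$ of values of $Y$, Steps 1 and 2 give
$\Lambda(\ell1_E)\approx P(E)\,e(u_n)=0$. Given $k\leqslant\ell$, take
$E=\{y:2k(y)>\ell\}$. Then $2k=\ell1_E+k'$ with $0\leqslant k'\leqslant\ell$,
so $2\Lambda(k)\approx\Lambda(k')$. The maximum $\lambda$ of $|\Lambda(k)|$ over
$k\leqslant\ell$ thus obeys $2\lambda\leqslant\lambda+O(\delta)$, which proves
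Eq.~\eqref{strings}. In particular, $e(u_2)\approx0$.

\emph{Step 4: biased bits.} For every bit $J$ and every $Y$ with at most $n$
outcomes,
\begin{equation}\label{biased}
e(J|Y)\approx0.
\end{equation}
Choose $c'$ so that $e'=e-c'H$ vanishes on $u_3$, and let $\beta$ be the
supremum of $|e'(J|Y)|$ over all such pairs. Let $J_1,J_2,J_3$ be conditionally
independent copies of $J$ given $Y$. Let $\Sigma=2s_1+s_0$ be their sum, with
binary digits $s_0,s_1$. If $\Sigma\in\{1,2\}$, let $R$ be the position of the
minority bit, and otherwise let $R=0$. The pair $(\Sigma,R)$ is equivalent to
the triple, so Step 1 and the chain rule give
\begin{equation}
3e'(J|Y)\approx e'(s_0|Y)+e'(s_1|Ys_0)+e'(R|Y\Sigma).
\end{equation}
The first term on the right has modulus at most $\beta$. For the second, apply
Eq.~\eqref{bit} with $T=s_0$ to $(s_1,Y)$ and to $Y$, and subtract. This writes
it, up to $O(\delta)$, as an average of two quantities of modulus at most
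$\beta$. For the third, note that given $(Y,\Sigma)$ the variable $R$ is uniform
on three values if $\Sigma\in\{1,2\}$ and constant otherwise. By Steps 1 and 2,
this term is $\approx P(\Sigma\in\{1,2\})\,e'(u_3)=0$.

Hence $3\beta\leqslant2\beta+O(\delta)$, so $\beta=O(\delta)$. In particular,
$e'(u_2)\approx0$. Since also $e(u_2)\approx0$, we get $c'=O(\delta)$, and
Eq.~\eqref{biased} follows from $H(J|Y)\leqslant\ln2$.

\emph{Step 5: arbitrary distributions.} Let $\mu(k)$ be the supremum of
$|e(p)|$ over laws with at most $k$ outcomes. Let $X$ have probabilities
$p_1\geqslant\dots\geqslant p_n\geqslant0$. Divide the indices into the blocks
$B_0=\{1\}$ and $B_j=\{2^{j-1}+1,\dots,2^j\}$ for $1\leqslant j\leqslant\ell$.
For $x\in B_j$ put $q_x=p_{2^j}\leqslant p_x$, and let $w=\sum_xq_x$. Then
$w\geqslant1/2$, because
\begin{equation}
1=p_1+p_2+\sum_{j=1}^{\ell-1}P(B_{j+1})
\leqslant2p_1+\sum_{j=1}^{\ell-1}2^jp_{2^j}\leqslant2w.
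\end{equation}
Introduce a bit $J$ with $P(X{=}x,J{=}1)=q_x$. We have
$e(X)=e(X|J)+e(J)-e(J|X)$, and the last two terms are $O(\delta)$ by Step 4.
Step 2 then gives
\begin{equation}
e(X)\approx w\,e(X|J{=}1)+(1-w)\,e(X|J{=}0).
\end{equation}
Conditioned on $J=1$, the variable $X$ is uniform within each block, and the
block sizes are powers of two not exceeding $n$. By Step 3, $e(X|J{=}1)$ is
within $O(\delta)$ of the value of $e$ on the block label, which has at most
$\ell+1$ outcomes. Using $w\geqslant1/2$ and $\mu(\ell+1)\leqslant\mu(n)$, we
obtain $|e(X)|\leqslant\frac12\mu(\ell+1)+\frac12\mu(n)+O(\delta)$. Taking the
supremum over $X$ gives
\begin{equation}\label{down}
\mu(n)\leqslant\mu(\ell+1)+O(\delta).
\end{equation}
On the other hand, $(\ell+1)^2\leqslant n$ for $\ell\geqslant6$. Applying
Eq.~\eqref{add} to two independent copies of a variable with at most $\ell+1$
outcomes gives $2\mu(\ell+1)\leqslant\mu(n)+\delta$. Together with
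Eq.~\eqref{down}, this yields $\mu(n)=O(\delta)$ and proves the lemma.
\hfill$\square$

\end{document}
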